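\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hh}{\mathsf h}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{\textsc{\Large\textbf{Fast rotating non-homogeneous fluids in strips of arbitrary depth: Taylor-Proudman theorem and non-uniqueness of the limit}}}
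\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We study the low Rossby number limit $\eps\to0^+$ of the density-dependent incompressible Navier-Stokes-Coriolis system in $\R^2\times\,]-\ell_\eps,\ell_\eps[\,$, with Navier-slip conditions, around a variable density $\rho_0(x_h)$. Bravin and Fanelli obtained an underdetermined limit equation when $\ell_\eps\to0$, and left open the case of positive depth. We prove convergence for every limit depth $\ell\geq0$, for weak solutions and ill-prepared data.

We then ask whether the limit equation can be closed. When $\nabla\rho_0\in H^1$, the density converges at the optimal rate $\sqrt\eps$, and the obstruction to closure is a non-negative measure. This measure vanishes for a dense set of well-prepared vortices turning in the direction of $\nabla^\perp\rho_0$. In general, however, no closed equation exists: for a radial vortex which turns somewhere in the opposite direction, perturbations of the data of size $\eps^n$, with $n$ arbitrary, can change the limit.\par}

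\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35B25 (primary); 35B35, 35Q86, 76U05 (secondary).}
\paragraph*{\small Keywords:}{\footnotesize Navier-Stokes-Coriolis system; variable density; low Rossby number; Ekman pumping; Rayleigh-Taylor instability.}

\section{Introduction}

This paper concerns viscous incompressible fluids in fast rotation whose density has variations of order one. We look for the motion which survives when the Rossby number vanishes, and we ask whether the initial state determines it.

\subsection{Formulation of the problem}

For $\eps\in\,]0,1]$, the fluid fills the strip $\Omega_\eps:=\R^2\times\,]-\ell_\eps,\ell_\eps[\,$. Its density $\rho_\eps$, velocity $u_\eps$ and pressure $\pi_\eps$ obey
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\p_t\rho_\eps+\dv(\rho_\eps u_\eps)=0\\[.5ex]
\p_t(\rho_\eps u_\eps)+\dv(\rho_\eps u_\eps\otimes u_\eps)-\Delta u_\eps+\dfrac1\eps\nabla\pi_\eps+\dfrac1\eps\,e_3\times\rho_\eps u_\eps=0\\[.5ex]
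\dv u_\eps=0\,,
\end{array}\right.
\end{equation}
with $(\rho_\eps,\rho_\eps u_\eps)_{|t=0}=(\rho^{in}_\eps,m^{in}_\eps)$. On $\p\Omega_\eps$ we prescribe the Navier-slip conditions
\begin{equation}\label{bc}
u_\eps\cdot n=0\,,\qquad (\mathbb Du_\eps)n\times n=-\alpha_\eps\,u_\eps\times n\,,
\end{equation}
where $n$ is the outer normal, $\mathbb D$ the symmetric gradient and $\alpha_\eps\geq0$. The initial density is close to a profile $\rho_0$ depending only on $x_h=(x_1,x_2)$.

\subsection{Related studies}

For constant density the limit is well understood, see \cite{CDGG}. Variable coefficients in the singular operator shrink its kernel, and typically make the limit equation linear. This was shown for a variable rotation vector in \cite{GSR}, for compressible fluids with centrifugal force in \cite{FGGN}, and for well-prepared flows over topography in \cite{CFG}. In those works the limit problem is closed.

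\subsection{Previous results for incompressible density-dependent fluids}

Fanelli and Gallagher \cite{FG} treated the planar version of \eqref{sys}; see also \cite{CF} for magnetohydrodynamics and \cite{Sb} for inviscid fluids of nearly constant density. The closest work to ours is that of Bravin and Fanelli \cite{BF}. They assume that $\ell_\eps\to0$, that $\alpha_\eps/\ell_\eps\to\lambda$ and that $\nabla_h\rho_0\neq0$ almost everywhere, and they derive
\begin{equation}\label{BF}
\p_t\big(\curl_h(\rho_0u)-\sigma\big)+(2\lambda-\Delta_h)\curl_hu+\curl_h(\rho_0\nabla_h\Gamma)=0\,.
\end{equation}
Here $u$ is the limit velocity, $\sigma$ is the limit of the averaged density fluctuations, $\Gamma$ is a multiplier, and the term in $\lambda$ is the Ekman pumping.

Two problems are pointed out in \cite{BF}. The first is the case of positive limit depth, where even the Taylor-Proudman theorem (the limit flow is horizontal and independent of $x_3$) was missing. The second is that \eqref{BF} is a single equation for both $u$ and $\sigma$. The latter difficulty is already present in \cite{FG}, where a full limit system is obtained only under additional, unproved, uniform bounds. We know of no later work settling either problem.

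\subsection{Overview of the main results}

Theorem \ref{t:main} solves the first problem. The Taylor-Proudman theorem comes from a convexity argument: rotation freezes the vertical mean of the density, transport preserves the integral of its square, and so no vertical variance can appear. The convective term is treated by compensated compactness, as in \cite{LM,GSR,FG,BF}. The new ingredient there is identity \eqref{key}, which handles three-dimensional inertial waves over a variable density.

For the second problem, the natural conjecture is that $u$ solves the linear parabolic equation obtained by projecting \eqref{sys} onto the flows along the level lines of $\rho_0$. Theorem \ref{t:defect} shows that this is so up to a non-negative measure. Theorem \ref{t:stable} proves the conjecture, for well-prepared data, under a sign condition. Both rest on the energy-Casimir idea of Arnold \cite{Ar}; our measure is a limit of the wave activity, or pseudomomentum, of \cite{MS}.

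Theorem \ref{t:unstable} disproves the conjecture, and indeed the existence of any closed limit problem. The Coriolis force of a vortex acts as a radial gravity of size $1/\eps$. If it points from heavy to light fluid, a Rayleigh-Taylor instability develops on space and time scales $\eps^{1/3}$ and dissipates a fixed amount of energy. The proof follows the approximate solution method of Grenier \cite{Gr}. A related sign-dependent instability of vortices was found for thermal shallow water equations in \cite{GLZD}.

\subsubsection*{Structure of the paper}
Section \ref{s:res} contains the assumptions and the statements. In Section \ref{s:bounds} we derive uniform bounds and the Taylor-Proudman theorem. Theorem \ref{t:main} is proved in Section \ref{s:main}, Theorems \ref{t:defect} and \ref{t:stable} in Section \ref{s:slow}, and Theorem \ref{t:unstable} in Section \ref{s:unst}.

\section{The fast rotation limit: main results}\label{s:res}

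\paragraph{Important notations.}
We write $v=(v_h,v_3)$ and $v^\perp=(-v_2,v_1)$, and we identify a planar field $v$ with $(v,0)$. For $f$ defined on $\Omega_\eps$, we set
\[
\ol f:=\frac1{2\ell_\eps}\int_{-\ell_\eps}^{\ell_\eps}f\dd x_3\,,\qquad \lan f\ran:=\int_{\R^2}\ol f\dd x_h\,,\qquad \|f\|_p:=\lan|f|^p\ran^{1/p}\,,\qquad\|f\|:=\|f\|_2\,.
\]
We denote by $f^\pm$ the traces on $x_3=\pm\ell_\eps$, and by $f^\flat(x_h,y):=f(x_h,\ell_\eps y)$ the rescaled function on $\Omega^\flat:=\R^2\times\,]-1,1[\,$. Finally,
\[
\lambda_\eps:=\frac{\alpha_\eps}{\ell_\eps}\,,\qquad \fa_\eps(v,w):=\lan\nabla v:\nabla w\ran+\lambda_\eps\sum_\pm\int_{\R^2}v^\pm\cdot w^\pm\,,\qquad \xi:=\nabla_h^\perp\rho_0\,.
\]
For planar fields, $\fa(v,w):=\int_{\R^2}(\nabla_hv:\nabla_hw+2\lambda\, v\cdot w)$ and $(v,w):=\int_{\R^2}\rho_0\,v\cdot w$. The norm associated with the latter product is written $|\cdot|_0$.

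\subsection{Assumptions on the initial data}

Throughout, $\eps$ runs along a sequence tending to $0$, and we assume the following.
\begin{enumerate}[(H1)]
\item $\ell_\eps\to\ell\in[0,+\infty[$ and $\lambda_\eps\to\lambda\in[0,+\infty[\,$.
\item $\rho_0\in C^2_b(\R^2)$, with $0<\rho_*\leq\rho_0\leq\rho^*$. Moreover $\rho^{in}_\eps=\rho_0+\eps r^{in}_\eps\in[0,2\rho^*]$, the means $\ol{r^{in}_\eps}$ converge weakly-$*$ to $r_0$ in $L^\infty\cap H^{-2}$, and $\lan(\rho^{in}_\eps)^{-1}\mathbf 1_{\{\rho^{in}_\eps\leq\delta_0\}}\ran\leq C$ for some $\delta_0>0$.
\item $E^{in}_\eps:=\frac12\lan|m^{in}_\eps|^2/\rho^{in}_\eps\ran\leq C$, and $\ol{m^{in}_{\eps,h}}\wto m_0$ in $L^2(\R^2)$.
\item If $\ell>0$, then $(\rho^{in}_\eps)^\flat\wto\rho_0$ weakly-$*$ in $L^\infty(\Omega^\flat)$. This holds, for instance, if $r^{in}_\eps$ is bounded.
\end{enumerate}

\begin{rmk}
For $\ell=0$ these conditions follow from those of \cite{BF}, although $\inf\rho_0>0$ is not stated there. Indeed, $\beta(s)=(1/s-1/\delta_0)_+$ is convex, so the Jensen and Fatou inequalities give $\beta(\rho_0)\in L^1(\R^2)$. A non-negative function of class $C^2_b$ satisfies $\rho_0(x)\leq2\rho_0(y)+C|x-y|^2$. Hence $\int\beta(\rho_0)\geq c\log(1/\rho_0(y))-C$ for all $y$.
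\end{rmk}

By a \emph{finite energy weak solution} we mean a pair $(\rho_\eps,u_\eps)$ with the following properties. The field $u_\eps\in L^2_{\rm loc}(\R_+;H^1(\Omega_\eps))$ is divergence-free and tangent to $\p\Omega_\eps$. The density $\rho_\eps\in[0,2\rho^*]$ is a renormalised solution of the mass equation. For every smooth, compactly supported, divergence-free and tangent field $\psi$, and almost every $t$,
\begin{equation}\label{weak}
\lan\rho_\eps u_\eps\cdot\psi\ran(t)-\lan m^{in}_\eps\cdot\psi(0)\ran=\int_0^t\Big(\big\lan\rho_\eps u_\eps\cdot(\p_t\psi+u_\eps\cdot\nabla\psi)\big\ran-\frac1\eps\lan\rho_\eps u_\eps^\perp\cdot\psi_h\ran-\fa_\eps(u_\eps,\psi)\Big)\,.
\end{equation}
Lastly, for almost every $t$,
\begin{equation}\label{energy}
\frac12\lan\rho_\eps|u_\eps|^2\ran(t)+\int_0^t\fa_\eps(u_\eps,u_\eps)\leq E^{in}_\eps\,.
\end{equation}
Such solutions exist globally in time, by \cite[Section 2]{BF} and \cite[Chapter 2]{Li}.\footnote{The inequality printed in \cite{BF} has $2E^{in}_\eps$ on the right, but the Galerkin construction used there gives \eqref{energy}. The constant plays no role in Theorems \ref{t:main} and \ref{t:defect}.}

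\subsection{Statement of the main results}

We begin with the convergence result for arbitrary depth.

\begin{thm}\label{t:main}
Assume {\rm(H1)--(H4)}, and let $(\rho_\eps,u_\eps)$ be finite energy weak solutions of \eqref{sys}-\eqref{bc}. There exist planar fields $u\in L^2_{\rm loc}(\R_+;H^1(\R^2))$ and $G\in L^1_{\rm loc}([0,+\infty[\,\times\R^2)$, and $\sigma\in L^\infty_{\rm loc}(\R_+;H^{-2}(\R^2))$, with
\[
\dv_hu=0\,,\qquad u\cdot\nabla_h\rho_0=0\,,\qquad G\cdot\nabla_h^\perp\rho_0=0\qquad\mbox{a.e.},
\]
such that, along a subsequence and for all $T>0$:
\begin{enumerate}[(a)]
\item $\ol{\rho_\eps}\to\rho_0$ in $C([0,T];L^\infty_{w*})$, and the same holds for $\rho_\eps^\flat$ if $\ell>0$;
\item $u^\flat_\eps\wto(u,0)$ in $L^2([0,T];H^1(\Omega^\flat))$, and $u^\flat_{\eps,3}\to0$ strongly in $L^2([0,T]\times\Omega^\flat)$ if $\ell=0$;
\item $\sigma_\eps:=(\ol{\rho_\eps}-\rho_0)/\eps\wto\sigma$ weakly-$*$ in $L^\infty([0,T];H^{-2})$.
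\end{enumerate}
In addition, one has in the weak sense
\begin{equation}\label{lim}
\left\{\begin{array}{l}
\p_t\big(\curl_h(\rho_0u)-\sigma\big)+(2\lambda-\Delta_h)\curl_hu+\curl_hG=0\\[.5ex]
\big(\curl_h(\rho_0u)-\sigma\big)_{|t=0}=\curl_hm_0-r_0\,.
\end{array}\right.
\end{equation}
\end{thm}

If $\nabla_h\rho_0\neq0$ almost everywhere, then $G=-\Gamma\nabla_h\rho_0$ with $\Gamma|\nabla_h\rho_0|\in L^1_{\rm loc}$. This is the sense in which the last term of \eqref{BF} is constructed in \cite{BF}, with a measure in place of a function. On the critical set of $\rho_0$ we claim no constraint on $G$.

The next statement removes both $G$ and $\sigma$ from the equation. It requires no condition on the critical points of $\rho_0$.

\begin{thm}\label{t:defect}
In the setting of Theorem \ref{t:main}, assume also
\begin{equation}\label{H5}
\nabla_h\rho_0\in H^1(\R^2)\,,\qquad\|\rho^{in}_\eps-\rho_0\|=o(\sqrt\eps)\,.
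\end{equation}
Then $\sup_{t\leq T}\|\rho_\eps(t)-\rho_0\|\leq C_T\sqrt\eps$ for all $T$. Moreover, there are finite non-negative measures $A(t)$ on $[0,2\rho^*]$ such that, for almost every $t$ and all $W\in C^1(\R)$, the field $\psi=W(\rho_0)\,\xi$ satisfies
\begin{equation}\label{defect}
(u(t),\psi)+\int_0^t\fa(u,\psi)-\int_{\R^2}m_0\cdot\psi=\int W\dd A(t)\,.
\end{equation}
Along the subsequence, the mass of $A(t)$ is the weak-$*$ limit, in time, of $\|\rho_\eps(t)-\rho_0\|^2/(2\eps)$.
\end{thm}

To go further we need connected level lines. We call $\rho_0$ a \emph{one-cell profile} if $\rho_0=F_0(|\Xi(x_h)|)$, where $\Xi$ is a bi-Lipschitz $C^2$ diffeomorphism of $\R^2$ and $F_0$ is $C^2$ on $]0,+\infty[\,$, with $F_0'\neq0$ there. Set
\[
\mc K:=\{\psi\in H^1(\R^2;\R^2)\ |\ \dv_h\psi=0\,,\ \psi\cdot\nabla_h\rho_0=0\}\,.
\]
Let $\mc H$ be the closure of $\mc K$ for $|\cdot|_0$. Let $\mc L\geq0$ be the self-adjoint operator on $\mc H$ defined by the form $\fa$ with domain $\mc K$. The conjectured limit is $e^{-t\mc L}V^{in}$, and what decides the matter is the cone
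\[
\mc C:=\{\psi\in\mc H\ |\ \psi\cdot\nabla_h^\perp\rho_0\geq0\ \mbox{ a.e.}\}\,.
\]

\begin{thm}\label{t:stable}
In the setting of Theorem \ref{t:defect}, let $\rho_0$ be a one-cell profile. Let $V^{in}\in D(\mc L)$ satisfy $(\mc L+c)V^{in}\in\mc C$ for some $c>0$; such fields form a dense subset of $\mc C$. Set $V(t):=e^{-t\mc L}V^{in}$ and
\[
\mc D_0:=\limsup_{\eps\to0}\frac12\Big\|\frac{m^{in}_\eps}{\sqrt{\rho^{in}_\eps}}-\sqrt{\rho^{in}_\eps}\,V^{in}\Big\|^2\,.
\]
Then every limit point $u$ satisfies, for almost every $t$,
\[
\frac12|u(t)-V(t)|_0^2+\int_0^t\fa(u-V,u-V)\leq\mc D_0\,e^{ct}\,.
\]
If $\mc D_0=0$, then $A=0$ and, for the whole sequence, $\int_0^T\big(\|u_\eps-V\|^2+\|\nabla(u_\eps-V)\|^2\big)\to0$ for all $T$.
\end{thm}

Outside $\mc C$ the conclusion fails. We use polar coordinates $(r,\vartheta)$ in the plane.

\begin{thm}\label{t:unstable}
Let $\rho_0=\rho_0(r)$ satisfy $\inf\rho_0>0$ and $\rho_0'\neq0$ for $r>0$. Let $V^{in}=v_0(r)e_\vartheta\notin\mc C$, and assume that $\nabla_h\rho_0$ and $V^{in}$ belong to the Schwartz class. Fix an integer $n\geq2$. Assume {\rm(H1)}, and that either $\ell_\eps\leq\eps^{4n+2}$ for all $\eps$, or $\alpha_\eps=0$ for all $\eps$.
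\begin{enumerate}[(i)]
\item There are finite energy weak solutions with data $(\rho_0,\rho_0V^{in})$ whose limit is $e^{-t\mc L}V^{in}$.
\item There are smooth planar data $(\rho^{in}_\eps,\rho^{in}_\eps u^{in}_\eps)$, with $\dv u^{in}_\eps=0$, such that $\rho^{in}_\eps-\rho_0$ and $u^{in}_\eps-V^{in}$ are supported in a fixed annulus and
\[
\|\rho^{in}_\eps-\rho_0\|_{C^n}+\|u^{in}_\eps-V^{in}\|_{C^n}\leq C\eps^n\,,
\]
together with corresponding finite energy weak solutions and a constant $c>0$, for which every limit point $u$ satisfies
\begin{equation}\label{drop}
|u(t)|_0^2\leq|V^{in}|_0^2-c\qquad\mbox{ for almost every }t>0\,.
\end{equation}
Moreover $\|\rho_\eps(T_\eps)-\rho_0\|\geq c\sqrt\eps$ for small $\eps$, at some times $T_\eps\leq C\eps^{1/3}\log(1/\eps)$.
\end{enumerate}
\end{thm}

The two families have the same limit data $(\rho_0,r_0,m_0)=(\rho_0,0,\rho_0V^{in})$. Their limits differ, since $e^{-t\mc L}V^{in}\to V^{in}$ in $\mc H$ as $t\to0$. In thin domains both families satisfy the hypotheses of \cite{BF}, for any $\lambda\geq0$. Thus the underdetermination of \eqref{BF} belongs to the problem itself. We also see that the rate in Theorem \ref{t:defect} is optimal.

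As an example, take $\rho_0=2-e^{-\sqrt{1+r^2}}$. Then $|\mc L\xi|\leq C|\xi|$ pointwise, so Theorem \ref{t:stable} applies to $V^{in}=\xi$, whereas Theorem \ref{t:unstable} applies to $V^{in}=-\xi$.

\begin{rmk}
Some questions remain open. We do not prove $u=V$ for every datum in $\mc C$, nor for ill-prepared data. The instability is established only for radial profiles, and we do not identify the limits in Theorem \ref{t:unstable}(ii).
\end{rmk}

\section{Uniform bounds and consequences}\label{s:bounds}

\subsection{Consequences of the finite energy condition}

We extend $\rho_\eps$ and $u_{\eps,h}$ evenly, and $u_{\eps,3}$ oddly, across the planes $x_3=\pm\ell_\eps$. This gives $4\ell_\eps$-periodic functions on $\R^3$, and $u_\eps$ is still divergence-free and locally $H^1$. \emph{From now on the bar denotes the mean over a full period.} It is unchanged on even functions and vanishes on odd ones.

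Since the periods are bounded, a bound on $\|f\|_p$ gives a bound in $L^p(\R^2\times\,]-R,R[)$ for each $R$. In particular, with $C$ independent of $\eps$,
\begin{equation}\label{PS}
\|f-\ol f\|\leq C\ell_\eps\|\p_3f\|\,,\qquad\|f\|_6\leq C\big(\|f\|+\|\nabla f\|\big)\,.
\end{equation}
We also fix $\chi_R\in C^\infty_c(\R^2)$ with $0\leq\chi_R\nearrow1$ and $\|\nabla_h\chi_R\|_{L^2}\to0$ as $R\to\infty$; logarithmic cut-offs have these properties. Testing a conservation law against $\chi_R$ shows that \emph{a flux in $L^1_tL^2_x$ gives no contribution at infinity}.

\begin{lemma}\label{l:bounds}
For all $T>0$, we have $\operatorname*{ess\,sup}_t\|\sqrt{\rho_\eps}u_\eps\|^2+\int_0^T\big(\fa_\eps(u_\eps,u_\eps)+\|u_\eps\|^2\big)\leq C_T$.
\end{lemma}

\begin{proof}
In view of \eqref{energy}, it is enough to show that
\begin{equation}\label{coer}
\|v\|\leq C\big(\|\sqrt{\rho_\eps(t)}\,v\|+\|\nabla v\|\big)
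\end{equation}
for periodic $v$ of class $H^1$. Let $E:=\{\rho_\eps(t)\leq\delta_0/2\}$. The renormalised mass equation, tested against $\chi_R$, and (H2) give $\lan\mathbf 1_E\ran\leq C$. By the Ladyzhenskaya inequality in $\R^2$,
\[
\|\ol v\,\mathbf 1_E\|^2\leq\|\ol v\|_4^2\,\|\ol{\mathbf 1_E}\|\leq C\|v\|\,\|\nabla v\|\,.
\]
The part $v-\ol v$ is controlled by \eqref{PS}, and outside $E$ we have $|v|\leq C\sqrt{\rho_\eps}|v|$. The Young inequality gives \eqref{coer}.
\end{proof}

Let $\psi\in C^\infty_c$ be divergence-free on $\R^3$. The sum of its images under the group generated by the two reflections is admissible in \eqref{weak}. Therefore, in $\mc D'(]0,+\infty[\,\times\R^3)$,
\begin{equation}\label{wave}
\eps\,\p_t\curl(\rho_\eps u_\eps)=\p_3(\rho_\eps u_\eps)-e_3\dv(\rho_\eps u_\eps)+\eps\curl f_\eps\,,
\end{equation}
where
\[
f_\eps:=\Delta u_\eps-\dv(\rho_\eps u_\eps\otimes u_\eps)-4\alpha_\eps\sum_{j\in\mathbb Z}u_\eps\,\delta_{\{x_3=(2j+1)\ell_\eps\}}\,.
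\]
A unit ball meets at most $C/\ell_\eps$ of these planes. So Lemma \ref{l:bounds} shows that the convolution of $f_\eps$ with any fixed test function is bounded in $L^2([0,T];L^\infty(\R^3))$.

\subsection{Constraints on the limit points}

\begin{prop}\label{p:TP}
Up to extraction, $\rho_\eps\to\rho_0$ in $C([0,T];L^\infty_{w*}(\R^3))$ and $u_\eps\wto(u,0)$ in $L^2([0,T];H^1_{\rm loc}(\R^3))$, where $u=u(t,x_h)$ satisfies $\dv_hu=u\cdot\nabla_h\rho_0=0$.
\end{prop}

\begin{proof}
By Lemma \ref{l:bounds}, the mass equation and the Ascoli theorem, we may assume that $u_\eps\wto\mathbf u$ and $\rho_\eps\to\rho$ in these topologies. For every ball $B$, the embedding $W^{1,3/2}(B)\subset L^1(B)$ is compact, so
\begin{equation}\label{neg}
\rho_\eps\to\rho\qquad\mbox{ strongly in }C\big([0,T];W^{1,3/2}(B)'\big)\,.
\end{equation}
In particular $\rho_\eps u_\eps\wto\rho\,\mathbf u$. The pair $(\rho,\mathbf u)$ is $4\ell$-periodic in $x_3$ if $\ell>0$, and independent of $x_3$ if $\ell=0$. In both cases $\rho(0)=\rho_0$, by (H4) or by (H2). Passing to the limit in the mass equation and in \eqref{wave}, we find
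\[
\p_t\rho+\dv(\rho\,\mathbf u)=0\,,\qquad\dv\mathbf u=0\,,\qquad\p_3(\rho\,\mathbf u_h)=0\,,\qquad\dv_h(\rho\,\mathbf u_h)=0\,.
\]
The first and last relations give $\p_t\ol\rho=0$, so $\ol\rho=\rho_0$.

Bounded solutions of a transport equation with divergence-free velocity in $L^1_tW^{1,1}_{\rm loc}$ are renormalised \cite{DL}. Hence $\rho^2$ solves the same equation as $\rho$, with datum $\rho_0^2$. Since $\ol{(\rho-\rho_0)^2}=\ol{\rho^2}-\rho_0^2$, we obtain
\[
\int_{\R^2}\chi_R\,\ol{(\rho-\rho_0)^2}(t)=\int_0^t\!\!\int_{\R^2}\ol{\rho^2\mathbf u_h}\cdot\nabla_h\chi_R\longrightarrow0\qquad\mbox{ as }R\to\infty\,.
\]
Thus $\rho=\rho_0$, and consequently $u:=\mathbf u_h$ is independent of $x_3$. Then $\p_3\mathbf u_3=-\dv_hu$ is independent of $x_3$ and has zero mean, so it vanishes. As $\ol{\mathbf u_3}=0$, we get $\mathbf u_3=0$. Finally $u\cdot\nabla_h\rho_0=\dv_h(\rho_0u)=0$.
\end{proof}

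Vertical means are continuous for these convergences. Indeed, take $\chi\in C^\infty_c(\R)$ of integral $1$ and set $\chi_\eps:=\chi*\frac1{4\ell_\eps}\mathbf 1_{[0,4\ell_\eps]}$. Then $\ol f=\int_\R f\chi_\eps\dd x_3$, and $\chi_\eps$ converges in $C^\infty_c(\R)$. Items (a) and (b) of Theorem \ref{t:main} follow, using \eqref{PS} when $\ell=0$. By (b), the traces $u_\eps^\pm$ converge weakly to $u$. So, for planar $\psi\in H^1(\R^2)$,
\begin{equation}\label{aconv}
\fa_\eps(u_\eps,\psi)\wto\fa(u,\psi)\qquad\mbox{ in }L^2([0,T])\,.
\end{equation}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Manipulation of the system}

Set $\zeta_\eps:=\curl(\rho_0u_\eps)$. Since $\dv u_\eps=0$, we have
\[
\dv(\rho_0u_\eps\otimes u_\eps)=\zeta_\eps\times u_\eps+\tfrac12|u_\eps|^2\nabla\rho_0+\tfrac12\nabla(\rho_0|u_\eps|^2)\,.
\]
Hence, for planar divergence-free $\psi\in H^1(\R^2)$,
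\begin{equation}\label{Geps}
\lan\rho_0u_\eps\otimes u_\eps:\nabla\psi\ran=-\int_{\R^2}G_\eps\cdot\psi\,,\qquad G_\eps:=\ol{(\zeta_\eps\times u_\eps)_h+\tfrac12|u_\eps|^2\nabla_h\rho_0}\,.
\end{equation}
By \eqref{PS}, $G_\eps$ is bounded in $L^1([0,T];L^{3/2}(\R^2))$.

Let $J_\delta$ be the convolution in $\R^3$ with a radial mollifier supported in the ball of radius $\delta\leq1$, and put
\[
M:=J_\delta(\rho_\eps u_\eps)\,,\qquad Z:=\curl M\,,\qquad b:=\nabla\rho_0/\rho_0\,,\qquad\beta:=M\cdot b\,,\qquad e:=\dv M-\beta\,.
\]
For fixed $\delta$, the fields $M$ and $Z$ are bounded in $L^\infty$ uniformly in $\eps$. Fix $T$ and a compact set $K\subset\R^2$, and write $[f]^2:=\int_0^T\!\int_K\ol{|f|^2}$. We write $X\approx Y$ if $\limsup_{\eps\to0}|X-Y|\leq C\delta$, with $C$ independent of $\delta$.

By \eqref{neg}, $J_\delta((\rho_\eps-\rho_0)u_\eps)\to0$ in $L^2([0,T];C^1_{\rm loc})$. Both $\rho_0u_\eps$ and $\dv(\rho_0u_\eps)=u_\eps\cdot\nabla\rho_0$ are bounded in $L^2_tH^1$, and $\|J_\delta f-f\|\leq\delta\|\nabla f\|$. It follows that
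\begin{equation}\label{app}
[M-\rho_0u_\eps]\approx0\,,\qquad[e]\approx0\,,\qquad[Z-J_\delta\zeta_\eps]\to0\,,\qquad\limsup_{\eps\to0}\,[Z]\leq C\,.
\end{equation}

\subsection{Convergence of the convective term}

\begin{prop}\label{p:G}
Up to extraction, $G_\eps\wto G$ in $L^1_{\rm loc}([0,+\infty[\,\times\R^2)$, and $G\cdot\xi=0$ almost everywhere.
\end{prop}

\begin{proof}
In each term of $G_\eps$, replace one factor $u_\eps$ by $M/\rho_0$. By \eqref{app}, the error is $\approx0$ in $L^1([0,T]\times K)$, and for fixed $\delta$ the new expression is bounded in $L^2$. So $(G_\eps)$ is equi-integrable, and the Dunford-Pettis theorem provides $G$.

Let $\phi$ be a test function supported in $]0,T[\,\times K$. We have $\iint\phi\,G_\eps\cdot\xi=\iint\ol{\zeta_\eps\cdot(u_\eps\times\phi\xi)}$. The field $u_\eps\times\phi\xi$ is bounded in $L^2_tH^1$ and $J_\delta$ is symmetric, so we may replace $\zeta_\eps$ by $J_\delta\zeta_\eps$ up to an error $O(\delta)$. Using \eqref{app} and $\xi=\rho_0\,e_3\times b$, we get
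\begin{equation}\label{Q}
\iint\phi\,G_\eps\cdot\xi\approx\iint\phi\,Q\,,\qquad Q:=\ol{(Z\times M)\cdot(e_3\times b)}=\ol{Z_3\beta-(Z\cdot b)M_3}\,.
\end{equation}
As $M_3$ is odd, $\ol{Z_h}=-\nabla_h^\perp\ol{M_3}=0$. Since $b$ is horizontal and independent of $x_3$, the function $Z\cdot b$ has a periodic primitive $k$ in $x_3$ with $\ol k=0$. It satisfies $[k]\leq C[Z]$, and an integration by parts gives $Q=\ol{Z_3\beta+k\,\p_3M_3}$.

Now apply $J_\delta$ to \eqref{wave}. Denoting by $O(\eps)$ terms of size $C_\delta\eps$ in $L^2_tL^\infty$, we find
\[
\eps\p_tk=\beta-\ol\beta+O(\eps)\,,\qquad\eps\p_tZ_3=\p_3M_3-\beta-e+O(\eps)\,,\qquad\eps\p_t\ol{Z_3}=-\ol\beta-\ol e+O(\eps)\,.
\]
Therefore
\begin{equation}\label{key}
\begin{aligned}
\frac\eps2\,\p_t\Big(\ol{k^2+2kZ_3}-\big(\ol{Z_3}\big)^2\Big)
&=\ol{(k+Z_3)(\beta-\ol\beta)+k(\p_3M_3-\beta-e)}+\ol{Z_3}\,(\ol\beta+\ol e)+O(\eps)\\
&=Q-\ol{ke}+\ol{Z_3}\,\ol e+O(\eps)\,.
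\end{aligned}
\end{equation}
Tested against $\phi$, the left-hand side tends to $0$ with $\eps$, and the terms containing $e$ are $\approx0$ by \eqref{app}. Thus $|\iint\phi\,G\cdot\xi|\leq C\delta$ for every $\delta$.
\end{proof}

\subsection{Passage to the limit}

Set $\eta_\eps:=\curl_h\ol{\rho_\eps u_{\eps,h}}$. The mass equation gives $\eps\p_t\sigma_\eps=-\dv_h\ol{\rho_\eps u_{\eps,h}}$. As in \cite{FG,BF}, we take $\psi=\nabla_h^\perp\varphi(t,x_h)$ in \eqref{weak} and obtain
\[
\p_t(\eta_\eps-\sigma_\eps)=\curl_h\Big(\Delta_h\ol{u_{\eps,h}}-\lambda_\eps(u^+_{\eps,h}+u^-_{\eps,h})-\dv_h\ol{\rho_\eps u_{\eps,h}\otimes u_{\eps,h}}\Big)\,,
\]
with datum $\curl_h\ol{m^{in}_{\eps,h}}-\ol{r^{in}_\eps}$. By Lemma \ref{l:bounds} and \eqref{PS}, the right-hand side is bounded in $L^1_tH^{-2}$, and $\eta_\eps$ is bounded in $L^\infty_tH^{-1}$. This proves (c).

The linear terms converge by Proposition \ref{p:TP} and \eqref{aconv}. Since $u_\eps\otimes u_\eps$ is bounded in $L^1_tW^{1,3/2}_{\rm loc}$, property \eqref{neg} allows us to replace $\rho_\eps$ by $\rho_0$ in the convective term. Then \eqref{Geps} and Proposition \ref{p:G} yield \eqref{lim}. \qed

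\section{The motion along the level lines of the density}\label{s:slow}

\subsection{Proof of Theorem \ref{t:defect}}

Let $\Phi''=W$, and define
\[
H:=\Phi(\rho_\eps)-\Phi(\rho_0)-\Phi'(\rho_0)(\rho_\eps-\rho_0)=\int_{\rho_0}^{\rho_\eps}(\rho_\eps-a)W(a)\dd a\,.
\]
The renormalised mass equation gives $\p_tH+\dv(Hu_\eps)=-(\rho_\eps-\rho_0)\,u_\eps\cdot\nabla\Phi'(\rho_0)$, and the right-hand side is integrable by \eqref{H5}. We test against $\chi_R$. For $W=1$, monotone convergence shows that $\rho_\eps(t)-\rho_0\in L^2$. For general $W$ we then use $|H|\leq C|\rho_\eps-\rho_0|^2$.

Next, $\rho_0\nabla\Phi'(\rho_0)$ is the gradient of a bounded function and lies in $L^2$, so it is orthogonal to $u_\eps$. With $\psi=W(\rho_0)\xi=\nabla_h^\perp\Phi'(\rho_0)$, we arrive at
\begin{equation}\label{cas}
\frac{\rm d}{{\rm d}t}\lan H\ran=-\lan(\rho_\eps-\rho_0)\,u_\eps\cdot\nabla\Phi'(\rho_0)\ran=-\lan\rho_\eps u_\eps^\perp\cdot\psi\ran\,.
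\end{equation}
This is exactly the Coriolis term in \eqref{weak}, where $\psi\in H^1(\R^2)$ is admissible by density.

The formula $\int W\dd A_\eps(t):=\lan H\ran(t)/\eps$ defines a non-negative measure on $[0,2\rho^*]$, of mass $\|\rho_\eps(t)-\rho_0\|^2/(2\eps)$. Combining \eqref{weak} and \eqref{cas}, we get
\[
\lan\rho_\eps u_\eps\cdot\psi\ran(t)-\lan m^{in}_\eps\cdot\psi\ran+\int_0^t\Big(\fa_\eps(u_\eps,\psi)-\lan\rho_\eps u_\eps\otimes u_\eps:\nabla\psi\ran\Big)=\int W\dd A_\eps(t)-\int W\dd A_\eps(0)\,.
\]
The last term tends to $0$ by \eqref{H5}. For $W=1$ the left-hand side is bounded on $[0,T]$, which proves the rate $\sqrt\eps$. We can therefore extract a weak-$*$ limit $A\geq0$ of $A_\eps$ in $L^\infty_{\rm loc}(\R_+;\mc M([0,2\rho^*]))$.

It remains to see that the convective term disappears. As $\nabla\psi$ is bounded, replacing $\rho_\eps$ by $\rho_0$ costs at most $C\sqrt\eps\int_0^T\|u_\eps\|_4^2$. By \eqref{Geps}, we are left with $\int_0^t\!\int G_\eps\cdot\psi$. Since $G_\eps$ is bounded in $L^1_tL^{3/2}$ and $\psi\in L^3$, the contribution of large $|x_h|$ is uniformly small. On compact sets the limit is $0$, because $G\cdot\psi=0$. This proves \eqref{defect}, with an exceptional set of times independent of $W$ by separability. \qed

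\medbreak
Under \eqref{H5} we have $\sqrt{\rho_\eps}\,u_\eps-\sqrt{\rho_0}\,u_\eps\to0$ in $L^2_tL^2_x$. Extract so that $E^{in}_\eps\to E_0$. Weak lower semicontinuity in \eqref{energy}, after integration against non-negative functions of time, gives
\begin{equation}\label{limen}
\frac12|u(t)|_0^2+\int_0^t\fa(u,u)\leq E_0\qquad\mbox{ for almost every }t\,.
\end{equation}

\subsection{Proof of Theorem \ref{t:stable}}

\begin{lemma}\label{l:cone}
Let $\rho_0$ be a one-cell profile. The fields $W(\rho_0)\xi$, with $W\in C^1_c(\R)$, are dense in $\mc K$, and those with $W\geq0$ are dense in $\mc K\cap\mc C$, for the $H^1$ norm. The operators $(\mc L+c)^{-1}$, for $c>0$, and $e^{-t\mc L}$ preserve $\mc C$.
\end{lemma}

\begin{proof}
Let $x_0:=\Xi^{-1}(0)$ and $I:=F_0(]0,+\infty[)$. The pair $(\rho_0,\arg\Xi)$ gives $C^2$ coordinates from $\R^2\setminus\{x_0\}$ onto $I\times\mathbb S^1$. Any $\psi\in\mc K$ equals $w\,\xi$ there, with $w\in H^1_{\rm loc}$ and $\xi\cdot\nabla_hw=\dv_h\psi=0$. So $w=W(\rho_0)$ with $W\in H^1_{\rm loc}(I)$.

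Choose cut-offs $0\leq\chi_j(s)\leq1$, supported in $[e^{-2j},2j]$ and equal to $1$ on $[e^{-j},j]$. We require $|\chi_j'|\leq C/(s|\log s|)$ for $s\leq e^{-j}$, and $|\chi_j'|\leq C/j$ for $s\geq j$. The logarithmic Hardy inequality in the plane says that $\psi/(|x-x_0|\log|x-x_0|)$ is square integrable near $x_0$. Hence $\chi_j(|\Xi|)\psi\to\psi$ in $H^1$. This reduces us to $W$ with compact support in $I$, which we mollify. Both steps preserve the sign of $W$.

Next, write $W=W_+-W_-$ and $\psi_\pm:=W_\pm(\rho_0)\xi$. Away from $x_0$ we have $\nabla\psi_\pm=\pm\mathbf 1_{\{\pm w>0\}}\nabla\psi$, and a point is removable for $H^1(\R^2)$. So $\psi_\pm\in\mc K$ and $\fa(\psi_+,\psi_-)=0$. If $(\mc L+c)\psi=g\in\mc C$, then
\[
-\fa(\psi_-,\psi_-)-c|\psi_-|_0^2=(g,\psi_-)\geq0\,,
\]
whence $\psi_-=0$. The claim on $e^{-t\mc L}=\lim_j(1+t\mc L/j)^{-j}$ follows.
\end{proof}

Since $c(\mc L+c)^{-1}g\to g$ as $c\to\infty$, the admissible $V^{in}$ form a dense subset of $\mc C$. For such a datum we have $\dot V:=\p_tV\in L^2_{\rm loc}(\R_+;\mc K)$, and
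\[
V(t)\in\mc C\,,\qquad cV(t)-\dot V(t)=e^{-t\mc L}(\mc L+c)V^{in}\in\mc C\,.
\]
For $\psi\in\mc K$, let $\mc A(t)[\psi]$ be the left-hand side of \eqref{defect}. By Theorem \ref{t:defect} and Lemma \ref{l:cone}, the functional $\mc A(t)$ is non-negative on $\mc K\cap\mc C$. Therefore
\begin{equation}\label{sign}
\mc A[V]\geq0\,,\qquad\mc A[\dot V]\leq c\,\mc A[V]\,.
\end{equation}
Set $Y(t):=\int_0^tu$. Since $u(t)\in\mc K$, we have $(u,\dot V)=-\fa(u,V)$, and so
\[
\frac{\rm d}{{\rm d}t}\Big(\fa(Y,V)-\int m_0\cdot V\Big)=\fa(u,V)+\mc A[\dot V]-(u,\dot V)=2\fa(u,V)+\mc A[\dot V]\,.
\]
Integrating in time, we find
\[
(u(t),V(t))+2\int_0^t\fa(u,V)=\int m_0\cdot V^{in}+\mc A(t)[V(t)]-\int_0^t\mc A[\dot V]\,.
\]
We subtract this from the sum of \eqref{limen} and of the energy equality for $V$. As $E_0-\int m_0\cdot V^{in}+\frac12|V^{in}|_0^2\leq\mc D_0$, we obtain from \eqref{sign}
\[
\frac12|u(t)-V(t)|_0^2+\int_0^t\fa(u-V,u-V)+\mc A(t)[V(t)]\leq\mc D_0+c\int_0^t\mc A[V]\,.
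\]
The Gr\"onwall lemma gives the stated estimate.

If $\mc D_0=0$, then $u=V$, $m_0=\rho_0V^{in}$ and $E_0=\frac12|V^{in}|_0^2$. So $A=0$ by \eqref{defect}, and \eqref{limen} is an equality. After integration in time, each of the lower semicontinuous terms in \eqref{energy} must then converge to its counterpart for $V$. Together with weak convergence, this gives $\sqrt{\rho_\eps}(u_\eps-V)\to0$ and $\nabla(u_\eps-V)\to0$ in $L^2_{\rm loc}(\R_+;L^2)$. We conclude by \eqref{coer} and by the uniqueness of the limit. \qed

\section{Proof of Theorem \ref{t:unstable}}\label{s:unst}

\subsection{Preliminary reductions}

We use solutions which are equivariant under a closed group of rotations about the $x_3$-axis. They exist whenever the data have this symmetry. Indeed, one runs the construction of \cite{BF,Li} with a Galerkin basis of equivariant fields, and general test functions are recovered by averaging over the group.

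If $\alpha_\eps=0$, we take solutions of the planar system, constructed in the same way. They solve \eqref{sys}-\eqref{bc} in every strip, and their norms do not depend on the depth. \emph{We may therefore assume $\ell_\eps\leq\eps^{4n+2}$ in all cases.} All the data below satisfy (H2)--(H4) and \eqref{H5} for small $\eps$. By \eqref{cas} with $W=1$,
\begin{equation}\label{disp}
\frac{\rm d}{{\rm d}t}\|\rho_\eps-\rho_0\|\leq\|\rho_0'\,u_{\eps,r}\|\,,
\end{equation}
where $u_{\eps,r}$ is the radial component.

For item (i), take axisymmetric solutions. The planar field $\ol{u_{\eps,h}}$ is divergence-free and axisymmetric, so $\ol{u_{\eps,r}}=0$. By \eqref{PS} and \eqref{disp}, $\|\rho_\eps(t)-\rho_0\|\leq C_T\ell_\eps=o(\sqrt\eps)$ on $[0,T]$. Thus $A=0$, and \eqref{defect} together with Lemma \ref{l:cone} gives $u=e^{-t\mc L}V^{in}$.

For item (ii) we use rotations by $2\pi/N$. If a planar divergence-free field $v\in H^1$ is equivariant under this rotation, with $N\geq2$, then
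\begin{equation}\label{poin}
\|v_r/r\|\leq\|\nabla_hv\|/(N-1)\,.
\end{equation}
Indeed, $v_r$ has zero mean on circles, and the polar components of $v$ contain only angular frequencies $j\in N\mathbb Z$. On such a mode with $j\neq0$, one has $|\p_\vartheta v|\geq(|j|-1)|v|$.

\subsection{Construction of an approximate solution}

We first fix the parameters. Set
\[
P:=rv_0\,,\qquad q:=r\rho_0'\,,\qquad\mathsf g:=\sup(-Pq)\,,\qquad\kappa:=\frac1{60n}\,,\qquad\hh:=\eps^{1/3}\,,\qquad L:=\log\frac1\eps\,.
\]
The assumption $V^{in}\notin\mc C$ means that $\mathsf g>0$. Take a compact interval $J\subset\,]0,+\infty[$ on which $-Pq\geq(1-\kappa/2)\mathsf g$, and a function $0\leq a\leq1$, smooth, supported in $J$ and not identically zero. For a large constant $K$, let $N:=\lceil K/\hh\rceil$ and
\[
k(r):=\frac Nr\,,\qquad D(r):=\rho_0'-i\eps k^3\,,\qquad\tau(r):=-\frac{\eps k^4v_0}D\,,\qquad\gamma_\pm:=(1\pm\kappa)\frac{\mathsf g}{\eps N^2}\,.
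\]
We compute
\[
\re\tau=\frac{-Pq}{\eps N^2}\,\Big(1+\frac{(\rho_0')^2}{(\eps k^3)^2}\Big)^{-1}\,.
\]
As $\eps k^3\geq K^3/r^3$, we can fix $K$ so that $\re\tau\geq\gamma_-$ on $J$. Then $\gamma_\pm$ are of order $\hh^{-1}$, and $\hh\tau$ and $1/D$ are bounded in $C^\infty(J)$. Define
\[
T:=2nL/\gamma_-\leq C\hh L\,,\qquad\Lambda(t):=\delta\,e^{\gamma_-(t-T)}\quad\mbox{ for }0\leq t\leq T\,,
\]
where $\delta\in\,]0,1]$ will be chosen at the end. The constants below depend neither on $\delta$ nor on small $\eps$. Our choice of $\kappa$ ensures
\begin{equation}\label{gap}
e^{(\gamma_+-\gamma_-)T}\leq\eps^{-1/12}\,,\qquad2\gamma_--\gamma_+\geq c/\hh\,.
\end{equation}

Let $V_\eps$ solve $\rho_0\p_tV_\eps-\Delta_hV_\eps+2\lambda_\eps V_\eps=0$ with datum $V^{in}$. It is of the form $v(t,r)e_\vartheta$ and is bounded in $C^1([0,1];H^s)$ for every $s$. The fields $\rho_0V_\eps\cdot\nabla V_\eps$ and $\rho_0V_\eps^\perp$ are radial, hence gradients. With $S:=\delta\,a(r)\,e^{(t-T)\tau(r)}$, we define
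\[
\theta:=\sqrt\eps\,\re\big(Se^{iN\vartheta}\big)\,,\qquad\phi:=\sqrt\eps\,\re\Big(\frac{v_0}DSe^{iN\vartheta}\Big)\,,\qquad w:=\nabla_h^\perp\phi\,,
\]
and then $\rho_a:=\rho_0+\theta$ and $U:=V_\eps+w$. On $[0,T]$ we have $|S|\leq\Lambda$. On $\theta$ and $\phi$, a derivative in $r$ costs a factor $CL$, and a derivative in $\vartheta$ or $t$ costs a factor $C/\hh$. In particular,
\begin{equation}\label{size}
|\nabla^j\theta|+|\nabla^j\phi|+\hh\,|\p_t\nabla^j\phi|\leq C_j\,\hh^{3/2-j}\Lambda\,.
\end{equation}
We take $(\rho^{in}_\eps,u^{in}_\eps):=(\rho_a,U)_{|t=0}$. Since $\Lambda(0)=\delta\eps^{2n}$, these data are as stated in the theorem.

\begin{lemma}\label{l:res}
For a suitable planar function $\Pi$ with $\nabla\Pi\in L^2$, the residuals
\[
R_1:=\p_t\rho_a+U\cdot\nabla\rho_a\,,\qquad R_2:=\rho_a\Big(\p_tU+U\cdot\nabla U+\frac1\eps U^\perp\Big)-\Delta U+2\lambda_\eps U+\nabla\Pi
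\]
satisfy $\eps^{-1/2}\|R_1\|+\|R_2\|\leq C\mc R$ on $[0,T]$, where $\mc R:=\hh^{-1/2}L\Lambda+\hh^{-1}\Lambda^2$.
\end{lemma}

\begin{proof}
The terms involving only $(\rho_0,V_\eps)$ cancel or are gradients. The others are supported in a fixed annulus, so we estimate them pointwise. We use $|V_\eps-V^{in}|\leq CT\leq C\hh L$.

The definition of $\tau$ reads $\tau+ikv_0-ik\rho_0'v_0/D=0$, that is, $\p_t\theta+V^{in}\cdot\nabla\theta+w\cdot\nabla\rho_0=0$. Hence $R_1=(V_\eps-V^{in}+w)\cdot\nabla\theta$, and $\eps^{-1/2}|R_1|\leq C(L\Lambda+\hh^{-1/2}\Lambda^2)$.

In $R_2$, the leading terms are
\begin{align*}
-\Delta w&=r^{-3}\p_\vartheta^3\phi\,e_r+O(\hh^{-1/2}L\Lambda)\,,\\
\eps^{-1}\big(\rho_0w^\perp+\theta\,(V^{in})^\perp\big)&=-\eps^{-1}\nabla(\rho_0\phi)+\eps^{-1}(\rho_0'\phi-v_0\theta)\,e_r\,.
\end{align*}
The explicit multiples of $e_r$ cancel, by the definitions of $D$ and $\phi$. By \eqref{size}, we also have $\eps^{-1}|\theta|\,|V_\eps-V^{in}|\leq C\hh^{-1/2}L\Lambda$ and $\eps^{-1}|\theta|\,|w|\leq C\hh^{-1}\Lambda^2$. The remaining inertial and friction terms are $O(\hh^{-1/2}\Lambda)$.
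\end{proof}

\subsection{The error estimate}

The point is to bound the growth of the error at a rate only slightly larger than that of the approximate solution. For this we use the radial weight $\mu:=\sqrt{(P^2+\eta)/(q^2+\eta)}$, with $\eta>0$. It belongs to $C^1_b(\R^2)$ and is bounded away from $0$. For $\eta$ small enough, fixed from now on,
\begin{equation}\label{mu}
\frac{(P-\mu q)^2}\mu\leq2\sqrt{(P^2+\eta)(q^2+\eta)}-2Pq\leq4\Big(1+\frac\kappa2\Big)\mathsf g\,.
\end{equation}
Let $(\rho_\eps,u_\eps)$ be a solution equivariant under rotation by $2\pi/N$. For small $\eps$, transport gives $\rho_\eps\geq\rho_*/2$. Set
\[
z:=u_\eps-U\,,\qquad d:=\rho_\eps-\rho_a\,,\qquad\mc E:=\frac12\lan\rho_\eps|z|^2\ran+\frac1{2\eps}\lan\mu d^2\ran\,.
\]

\begin{prop}\label{p:err}
We have $\operatorname*{ess\,sup}_{[0,T]}\sqrt{\mc E}\leq C\delta^2+o(1)$ as $\eps\to0$.
\end{prop}

\begin{proof}
Use \eqref{energy}, the weak formulation \eqref{weak} with $\psi=U$, and the mass equation tested against $|U|^2/2$. Since $z(0)=0$, this gives
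\[
\frac12\lan\rho_\eps|z|^2\ran(t)+\int_0^t\fa_\eps(z,z)\leq-\int_0^t\Big(\big\lan\rho_\eps\big(\p_tU+u_\eps\cdot\nabla U+\eps^{-1}U^\perp\big)\cdot z\big\ran+\fa_\eps(U,z)\Big)\,.
\]
Here $\fa_\eps(U,z)=\lan(2\lambda_\eps U-\Delta U)\cdot z\ran+\mc B$, with $\mc B:=\lambda_\eps\int U\cdot(z^++z^--2\ol z)$, so that $|\mc B|\leq C\ell_\eps\|\nabla z\|$. Moreover $\lan\nabla\Pi\cdot z\ran=0$.

For the density, $\p_td+u_\eps\cdot\nabla d=-z\cdot\nabla\rho_a-R_1$. We renormalise this equation as in \eqref{cas} and use $V_\eps\cdot\nabla\mu=0$. Altogether,
\[
\mc E(t)+\int_0^t\|\nabla z\|^2\leq\int_0^t(I_1+I_2+I_3+I_4)\,,
\]
where
\begin{align*}
I_1&:=\frac1\eps\big\lan(v_0-\mu\rho_0')\,d\,z_r\big\ran\,,\qquad I_2:=\frac1{2\eps}\lan d^2z\cdot\nabla\mu\ran\,,\qquad I_3:=-\lan R_2\cdot z\ran-\frac1\eps\lan\mu dR_1\ran-\mc B\,,\\
I_4&:=-\lan\rho_\eps(z\cdot\nabla U)\cdot z\ran-\Big\lan d\Big(\p_tU+U\cdot\nabla U+\frac{(U-V^{in})^\perp}\eps\Big)\cdot z\Big\ran-\frac1\eps\lan\mu d\,z\cdot\nabla\theta\ran+\frac1{2\eps}\lan d^2w\cdot\nabla\mu\ran\,.
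\end{align*}
Lemma \ref{l:res}, the bounds \eqref{size} and $\|d\|\,\|z\|\leq C\hh^{3/2}\mc E$ give
\[
|I_3|\leq C\mc R\sqrt{\mc E}+C\ell_\eps\|\nabla z\|\,,\qquad|I_4|\leq C\big(\hh^{-1/2}L+\hh^{-1}\Lambda\big)\mc E\,.
\]
We know that $\|d\|\leq C$ by Theorem \ref{t:defect}, and that $\int_0^T\|\nabla z\|^2\leq C$ by \eqref{energy} and \eqref{size}. By \eqref{PS}, replacing $z_h$ by $\ol{z_h}$ in $I_1$ and $I_2$ therefore costs at most $C\ell_\eps/\eps$ after integration in time. Call the modified terms $I_1'$ and $I_2'$. From \eqref{poin} and \eqref{mu} we deduce, for small $\eps$,
\[
I_1'\leq\|\nabla z\|^2+\frac{\lan(P-\mu q)^2d^2\ran}{4\eps^2(N-1)^2}\leq\|\nabla z\|^2+2\gamma_+\mc E\,.
\]
Since $|d|\leq C$, the H\"older and planar Gagliardo-Nirenberg inequalities yield
\[
|I_2'|\leq\frac C\eps\|d\|^{5/3}\|\ol{z_h}\|_6\leq\frac C\eps\|d\|^{5/3}\|z\|^{1/3}\|\nabla z\|^{2/3}\leq C\hh^{-1/2}\|\nabla z\|^{2/3}\mc E\,.
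\]
We have thus shown that
\[
\mc E(t)\leq C\frac{\ell_\eps}\eps+\int_0^t\Big((2\gamma_++\mathsf b)\,\mc E+C\mc R\sqrt{\mc E}\Big)\,,\qquad\mathsf b:=C\big(\hh^{-1/2}L+\hh^{-1}\Lambda+\hh^{-1/2}\|\nabla z\|^{2/3}\big)\,.
\]
Now $\int_0^T\mathsf b\leq C(\hh^{1/2}L^2+\delta+\hh^{1/6}L^{2/3})\leq C$. By the Gr\"onwall lemma and \eqref{gap},
\begin{align*}
\sqrt{\mc E(t)}&\leq Ce^{\gamma_+T}\sqrt{\ell_\eps/\eps}+C\int_0^Te^{\gamma_+(T-s)}\mc R(s)\dd s\\
&\leq C\eps^{-2n-1/12}\,\eps^{2n+1/2}+C\hh^{1/2}L^2\,\eps^{-1/12}+C\delta^2\,.
\end{align*}
The first two terms tend to $0$.
\end{proof}

\subsection{Conclusion}

Let $c_0^2:=\pi\int a^2r\dd r$ and $T':=T-1/\gamma_-$. Then $\|\theta(T)\|=c_0\delta\sqrt\eps$ and $\|\theta(T')\|\leq e^{-1}c_0\delta\sqrt\eps$. The function $\|d(t)\|$ is continuous in time, so Proposition \ref{p:err} gives
\[
\|\rho_\eps(T)-\rho_0\|-\|\rho_\eps(T')-\rho_0\|\geq\sqrt\eps\,\big((1-e^{-1})c_0\delta-C\delta^2-o(1)\big)\geq c_1\sqrt\eps\,,
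\]
with $c_1>0$, once $\delta$ is fixed small enough. This proves the claim on the density, with $T_\eps=T$.

On the other hand, \eqref{poin} and \eqref{PS} give $\|\rho_0'u_{\eps,r}\|\leq C\hh\|\nabla u_\eps\|$. Since $T-T'\leq C\hh$, inequality \eqref{disp} implies
\[
c_1\hh^{3/2}\leq C\hh\int_{T'}^T\|\nabla u_\eps\|\leq C\hh^{3/2}\Big(\int_0^T\|\nabla u_\eps\|^2\Big)^{1/2}\,.
\]
So $\int_0^T\|\nabla u_\eps\|^2\geq c_2$, for a constant $c_2>0$ independent of $\eps$. By \eqref{energy}, we have $\frac12\lan\rho_\eps|u_\eps|^2\ran(t)\leq E^{in}_\eps-c_2$ for almost every $t\geq T$. Finally, $T\to0$ and $E^{in}_\eps\to\frac12|V^{in}|_0^2$. Passing to the limit as in \eqref{limen}, we obtain \eqref{drop}. \qed

\end{document}
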